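\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\itemspacing}{\setlength{\itemsep}{0pt}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Bool}{\{0,1\}}
\newcommand{\PLS}{\ensuremath{\mathbf{PLS}}}
\newcommand{\MCA}[1]{\ensuremath{(#1)\text{-}\mathrm{MCA}}}
\newcommand{\LCSP}{\ensuremath{\mathrm{LocalCSP}}}
\newcommand{\LocalOpt}{\textsc{LocalOpt}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\Wcell}{W_{\mathrm{cell}}}
\newcommand{\Wcopy}{W_{\mathrm{copy}}}
\newcommand{\dcell}{\delta_{\mathrm{cell}}}
\newcommand{\dcopy}{\delta_{\mathrm{copy}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{The Complexity of Local Search in\\
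       Bounded-Degree Constraint Satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    An assignment to a system of weighted constraints is a local optimum
    if it cannot be improved by changing one variable.  We determine the
    complexity of finding a local optimum for all bounds $p$ on the arity,
    $q$ on the number of occurrences of a variable and $r$ on the size of
    the domain.  The problem takes polynomial time if one of the bounds
    is~1 or if $p=q=2$.  In every other case, it is \PLS{}-complete.  In
    particular, it is \PLS{}-complete to find a local maximum of a
    quadratic function of Boolean variables whose graph has maximum degree
    three.  We deduce a dichotomy for Boolean constraint languages with
    free linear terms, at every degree bound $d\geq 3$: supermodular
    languages are tractable and all others are \PLS{}-complete.  The main
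    step is a way of simulating equality at degree three that does not
    prevent the copies of a variable from changing their value.
\end{abstract}


\section{Introduction}
\label{sec:Intro}

In a weighted constraint satisfaction problem, each constraint awards a
score to the values taken by a few variables, and the aim is to make the
total score large.  The best assignment is usually hard to find, so one
often settles for a \emph{local optimum}: an assignment that no change to
a single variable improves.

For example, take a graph with a Boolean variable at each vertex and let
the score be a quadratic polynomial with one product term for each edge.
The local optima are the metastable states of an Ising model with external
fields, and also the stable states of a Hopfield network~\cite{Hop}.  One
special case is Max-Cut, where the score is the weight of the edges whose
ends have different values.  We ask how sparse such a system can be while
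its local optima remain hard to find.


\subsection{Local search}

Local optima always exist, so NP-hardness is not the appropriate measure
of difficulty.  Johnson, Papadimitriou and Yannakakis introduced the class
\PLS{} for this purpose~\cite{JPY}.  A polynomial-time algorithm for a
\PLS{}-complete problem, whether or not it works by making local
improvements, would give one for every problem in the class.  Sch\"affer
and Yannakakis proved that Max-Cut and weighted Max-2SAT are
\PLS{}-complete~\cite{SY}.  Chapdelaine and Creignou went on to classify
all languages of Boolean relations, with no restriction on the
instances~\cite{CC}.


\subsection{Bounded degree}

Write \MCA{p,q,r}, for ``maximum constraint assignment'', for the problem
in which constraints have arity at most~$p$, each variable occurs in at
most $q$ constraints and there are at most $r$ values.  Krentel showed
that \MCA{4,3,3} is \PLS{}-complete~\cite{Kre}.  Dumrauf and Monien
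studied the three parameters systematically and proved completeness for
$(3,2,3)$, $(2,3,6)$ and $(6,2,2)$~\cite{DM}.  Els\"asser and Tscheuschner
proved it for Max-Cut on graphs of maximum degree five, and hence for
$(2,5,2)$~\cite{ET}.  These are the smallest triples that we know to have
been proved hard.  On the other side, $(2,2,r)$ is easy for every~$r$.
The minimal triples in the gap are $(2,3,2)$ and $(3,2,2)$.

The evidence about $(2,3,2)$ has been mixed.  Poljak proved that, for
Max-Cut on cubic graphs, every sequence of improvements has length
$O(n^2)$~\cite{Pol}.  With general binary constraints, degree three does
allow exponentially long ascents~\cite{KVA}; see~\cite{HHH,KV} for recent
work on long ascents in sparse instances.  Long ascents do not show that
local optima are hard to find, however.  They occur even at bounded
pathwidth, where dynamic programming finds a global optimum.


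\subsection{Our result}

We prove that \MCA{2,3,2} and \MCA{3,2,2} are both \PLS{}-complete.  This
settles every triple (Theorem~\ref{thm:main}).  The first case remains
hard when all the quadratic coefficients are negative, which gives a
dichotomy for Boolean languages at each degree bound $d\geq 3$
(Theorem~\ref{thm:languages}).

We take the goal of simulating equality, and the use of pinning, from the
method of Dyer, Goldberg, Jalsenius and
Richerby for bounded-degree counting~\cite{DGJR}, which has antecedents in
the work of Feder~\cite{Fed} and of Dalmau and Ford~\cite{DF}.  They
\emph{simulate equality} by placing copies of a variable on a cycle of
implications.  The cycle uses two occurrences of each copy and leaves the
third free.  Pinning then extracts the necessary binary constraints from a
general language.

In local search, such a cycle is too rigid.  If its constraints are heavy,
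no copy can move first, and we create false local optima.  Our cycle is
closed through a negation, so that one of its links is always
broken.  The break can travel round the cycle at almost no cost, changing
the copies one at a time, and a very light control signal decides where it
stops.  The difficulty is that heavy constraints on the copies can now
hold the break in the wrong place, or keep several breaks apart, so that
the copies disagree.  Section~\ref{sec:SimEq} shows how to overcome this
without exceeding degree three.

We use several other known ideas.  Circuits that exert no force on their
inputs while idle go back to \cite{Kre,SY}.  Light circuits that inspect
some variables and bias others were used in~\cite{MT,ET}, and the latter
paper also replaces vertices of high degree by biased copies.  The wiring
of our ``switch'' is that of the familiar non-overlapping clock generator,
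and our majority vertices play the part of Muller's C-element in
asynchronous circuits.


\subsection{Organization}

Section~\ref{sec:Prelim} defines the problems and reduces
\PLS{}-hardness to the construction of what we call registers.
Section~\ref{sec:Rules} lists the logical rules that a variable of degree
three can be made to obey.  We use these rules to simulate equality in
Section~\ref{sec:SimEq} and construct the registers in
Section~\ref{sec:Registers}.  The classifications are in
Section~\ref{sec:Complexity}.


\section{Preliminaries}
\label{sec:Prelim}

\subsection{Basic notation}

We identify 0 and 1 with false and true.  For $b\in\Bool$, we write
$\bar b=1-b$, and $[P]$ is the truth value of a statement~$P$.  The
majority of three bits is denoted by $\maj$.  Strings of bits are compared
as binary numbers, with the most significant bit first.  All weights are
written in binary.


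\subsection{Weighted constraint satisfaction problems}

A \emph{constraint} is a non-negative integer-valued function of a tuple
of variables, given by a table.  An \emph{instance} is a list of
constraints and its \emph{objective} is their sum.  A \emph{local optimum}
is an assignment whose objective cannot be strictly increased by changing
one variable.  For fixed positive integers $p$, $q$ and~$r$, the problem
\MCA{p,q,r} is the following.
\begin{description}
\itemspacing
\item[Input:] an instance over a domain of at most $r$ values, in which
    constraints have arity at most~$p$ and every variable occurs in at
    most $q$ constraints.
\item[Output:] a local optimum.
\end{description}
Doubling the objective or adding a constant to a constraint does not
change the local optima, so we will use negative and half-integer values
freely.  A linear term can be absorbed into any constraint that contains
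its variable.

\begin{proposition}
\label{prop:easy}
    If $\min\{p,q,r\}=1$ or $p=q=2$, then \MCA{p,q,r} can be solved in
    polynomial time.
\end{proposition}
\begin{proof}
    We can find a global optimum.  If $r=1$, there is only one assignment.
    If $p=1$, optimize each variable separately and, if $q=1$, each
    constraint.  If $p=q=2$, the constraints form disjoint paths and
    cycles, and dynamic programming applies.
\end{proof}


\subsection{Local search complexity}
\label{sec:PLS}

A \emph{\PLS{}-reduction} consists of a polynomial-time map on instances
and a polynomial-time map that takes every solution of the new instance to
a solution of the old one.  All the problems that we consider are clearly
in \PLS{}.  We reduce from the following problem, \LocalOpt{}.
\begin{description}
\itemspacing
\item[Input:] Boolean circuits $S\colon\Bool^n\to\Bool^n$ and
    $V\colon\Bool^n\to\Bool^m$.
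\item[Output:] a string $x$ such that $V(S(x))\leq V(x)$.
\end{description}
\LocalOpt{} is \PLS{}-complete.  Indeed, it is \PLS{}-complete to find a
local maximum of a circuit $V$ under single-bit flips~\cite{JPY}, and we
may take $S(x)$ to be the best neighbour of~$x$.

Fix an instance $(S,V)$.  By introducing a variable for each gate of~$V$
in the usual way, we obtain a CNF formula $\phi$ on a set $Y$ of variables
that includes $x_1,\dots,x_n$ and $v_1,\dots,v_m$.  Each $x$ extends to a
unique satisfying assignment $T(x)$, in which $v=V(x)$.  For
$1\leq i\leq m$, let
\begin{equation*}
    \phi_i \ =\ \phi \ \wedge\ v_i \ \wedge\
                \bigwedge_{j<i}(\neg f_j\vee v_j)\,,
\end{equation*}
where the bits $f_1,\dots,f_m$ are regarded as parameters.

Given these bits and assignments $o^1,\dots,o^m\in\Bool^Y\!$, define $x^*$
to be the $x$-part of $o^k$, where $k$ is the largest index with $f_k=1$.
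If there is no such index, let $x^*=0^n$.  The \emph{target} is
$t=T(S(x^*))$.  It is computed from the $f_i$ and $o^i$ by a circuit of
polynomial size.

We say that an instance \emph{has registers for $(S,V)$} if it has
distinguished variables $f_i$ and $o^i_y$, for $1\leq i\leq m$ and
$y\in Y\!$, such that the following hold for all~$i$ in every local
optimum:
\begin{itemize}
\itemspacing
\item[(R1)] if $f_i=1$, then $o^i$ satisfies $\phi_i$;
\item[(R2)] if $f_i=0$, then $t$ does not satisfy $\phi_i$.
\end{itemize}

\begin{lemma}
\label{lemma:registers}
    In every local optimum of an instance that has registers for $(S,V)$,
    the string $x^*$ is a solution of $(S,V)$.
\end{lemma}
\begin{proof}
    Let $f=f_1\dots f_m$.  If $f\neq 0^m$ then, by (R1) for the largest
    $k$ with $f_k=1$, the string $V(x^*)$ has a one wherever $f$ does.  So
    $V(x^*)\geq f$ in all cases.  Suppose that $V(S(x^*))>f$ and let $i$
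    be the first position where these strings differ.  Then $f_i=0$ and
    $t$ satisfies~$\phi_i$, contrary to~(R2).  Hence,
    $V(S(x^*))\leq f\leq V(x^*)$.
\end{proof}


\section{Classes of rules}
\label{sec:Rules}

\subsection{Networks}

Consider a simple graph of maximum degree at most three, in which each
edge has a positive integer weight and is labelled \emph{positive} or
\emph{negative}.  Each vertex is a Boolean variable.  Along an edge $uv$,
the vertex $v$ \emph{sees} $u$ if the edge is positive, and $\neg u$ if it
is negative.

Suppose that a vertex sees $\xi$, $\eta$ and $\zeta$ along edges of
weights $\alpha$, $\beta$ and~$\gamma$.  Table~\ref{tab:rules} lists the
\emph{rules} that we may assign to it.  Every edge that the rule mentions
must be present.  The others may be absent, in which case their weights
are taken to be zero.  A \emph{network} is such a graph together with a
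rule at each vertex whose condition is satisfied.  An assignment is
\emph{stable} if every vertex has the value given by its rule.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|l|}
    \hline
    Rule & Dual rule & Condition & Threshold $\theta$ \\
    \hline
    $\xi$ & the same & $\alpha>\beta+\gamma$ & $\alpha-\frac12$ \\
    $\xi\vee\eta$ & $\xi\wedge\eta$ & $\min\{\alpha,\beta\}>\gamma$
        & $\gamma+\frac12$ \\
    $\xi\vee(\eta\wedge\zeta)$ & $\xi\wedge(\eta\vee\zeta)$
        & $\alpha>\max\{\beta,\gamma\}$ & $\max\{\beta,\gamma\}+\frac12$ \\
    $\maj(\xi,\eta,\zeta)$ & the same
        & $\alpha+\beta+\gamma>2\max\{\alpha,\beta,\gamma\}$
        & $\max\{\alpha,\beta,\gamma\}+\frac12$ \\
    \hline
\end{tabular}
\caption{The rules available at degree three.  A vertex with the first
rule is called a \emph{relay}.}
\label{tab:rules}
\end{table}

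\begin{lemma}
\label{lemma:network}
    Given a network, we can compute in polynomial time a function
    \begin{equation*}
        Q \ = \sum_{uv\ \mathrm{positive}} w_{uv}\,uv
            \ - \sum_{uv\ \mathrm{negative}} w_{uv}\,uv
            \ +\ \sum_v \ell_v\, v\,,
    \end{equation*}
    where $w_{uv}$ is the weight of $uv$, whose local maxima are exactly
    the stable assignments.
\end{lemma}
\begin{proof}
    The weights are integers, so each rule in the first column of
    Table~\ref{tab:rules} is equal to
    $[\alpha\xi+\beta\eta+\gamma\zeta>\theta]$ when its condition holds.
    The dual rule has threshold $\alpha+\beta+\gamma-\theta$.  Let
    $\theta_v$ be the threshold at~$v$, let $n_v$ be the total weight of
    the negative edges at~$v$ and put $\ell_v=n_v-\theta_v$.  Changing $v$
    from 0 to~1 adds $\alpha\xi+\beta\eta+\gamma\zeta-\theta_v$ to~$Q$.
    This is never zero, and it is positive exactly when the rule at $v$
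    has value~1.
\end{proof}

Thus, we may argue about logical equations, provided that we check the
inequalities in the table.  Note that the proof treats each vertex
separately.  A vertex still obeys its rule in every local optimum if we
add terms that do not involve it.


\subsection{Circuits}

If the rule at $u$ does not mention the edge $uv$, we call that edge a
\emph{signal} from $u$ to~$v$, and its \emph{value} is the value of~$u$.
Any Boolean circuit can be written, with polynomial overhead, as an
acyclic system of signals.  We use $\wedge$ and $\vee$ vertices with one
outgoing signal, relays with at most two outgoing signals, and negative
edges for negation.  By inserting relays, we arrange that the input and
output edges are positive and distinct, and that each vertex of degree
three is adjacent only to vertices of the circuit that have degree at most
two.

\begin{lemma}
\label{lemma:circuit}
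    Consider a circuit of this form with fewer than $N$ edges, and let $w$
    be a positive integer.  If its input edges have weight at least $3^Nw$
    and its output edges have weight at most~$w$, then the remaining edges
    can be weighted to satisfy the conditions at all its vertices.
\end{lemma}
\begin{proof}
    Order the remaining edges topologically and give the $i$th weight
    $3^{N-i}w$.  Every edge entering a vertex is then at least three times
    as heavy as every edge leaving it.
\end{proof}

In a stable assignment, the outputs of such a circuit are the correct
functions of its inputs.  We give a circuit a separate output for each
place where its result is needed.


\section{Simulating equality}
\label{sec:SimEq}

The weights in a circuit fall geometrically, so its outputs are much too
light to overrule its inputs.  We now construct cycles along which the
weights are nearly constant.

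\subsection{Loops}

We use five kinds of \emph{element}.  Each has input signals, with values
$\inp$ or $\inp_0$ and~$\inp_1$, and output signals.  Two vertices are
adjacent when the rule of one mentions the other, and the edge is negative
when the mention is negated.  Where both rules mention an edge, they agree
about its sign.  The index $b$ ranges over $\Bool$.

\begin{description}
\item[Merge.]  This is a single vertex with rule $\inp_0\vee\inp_1$ and
    one output.

\item[Test.]  The rules are
    \begin{equation*}
        h=\inp\vee(u_0\wedge u_1)\,,\qquad u_b=h\wedge c_b\,,
    \end{equation*}
    where $c_0$ and $c_1$ are vertices outside the element.  Output $b$
    leaves $u_b$.

\item[Switch.]  The rules are
    \begin{align*}
        a_0&=\neg g\wedge(c_0\vee\neg e_1)\,, &
        c_b&=a_b\vee(e_b\wedge u_b)\,, &
        z&=\maj(e_1,\neg e_0,z')\,,\\
        a_1&=g\wedge(c_1\vee\neg e_0)\,, &
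        e_b&=c_b\wedge\neg a_{\bar b}\,, &
        z'&=z\,,
    \end{align*}
    together with $g=\inp$.  The output leaves $z'$, and so does a further
    signal, the \emph{t\smash{a}p}, if we need it.  We call $c_0$ and $c_1$
    the \emph{terminals}.  The vertex $u_b$ lies outside the element and is
    the \emph{reader} of~$c_b$.  It is \emph{active} if it has value~1.  A
    terminal may lack a reader, in which case $c_b=a_b$ and we put $u_b=0$.

\item[Sentinel.]  The rules are
    \begin{equation*}
        \lambda_b=\inp_b\vee(\mu_b\wedge\nu)\,,\qquad
        \mu_b=\lambda_b\wedge\neg\mu_{\bar b}\,,\qquad
        \nu=\lambda_0\wedge\lambda_1\,.
    \end{equation*}
    Output $b$ leaves $\mu_b$.  A further signal, the \emph{alarm},
    leaves~$\nu$.

\item[Brake.]  The rules are $s=\maj(s',\neg\inp,k)$ and $s'=s$, where $k$
    is a further incoming signal, the \emph{control}.  The output
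    leaves~$s'$.
\end{description}
Every vertex here has degree at most three, counting all external edges.

A \emph{loop} consists of one brake and some other elements, joined by
\emph{trunk edges}.  Each trunk edge is an output of one element and an
input of another, except that one of them may leave the loop.  Every input
of an element is a trunk edge, and every directed cycle of elements passes
through the brake.  Taps, alarms and controls are not trunk edges.

\begin{lemma}
\label{lemma:weights}
    Consider a loop with at most $N$ trunk edges, and let $W$ and $\delta$
    be positive integers with $W\geq 100N\delta$.  Give weight $30N\delta$
    to the control, $\delta$ to the taps, $W$ to the alarms, $2W$ to the
    edges $u_bc_b$ at the loop's tests, and any weights at most $W/2$ to
    the edges from its switches to their readers.  The other edges can be
    weighted so that the conditions hold at all vertices of the loop and
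    every trunk edge has weight at least~$W\!$.
\end{lemma}
\begin{proof}
    Number the trunk edges from~1, so that inputs precede outputs at every
    element except the brake.  Give the $i$th weight $2(W-10i\delta)$.

    Give $ss'$ weight $2W\!$, which exceeds that of the output at~$s'$.  It
    is the heaviest edge at~$s$, and the other two have total weight at
    least $2W+10N\delta$, as required for a majority.

    For any other element, let $2X$ be the weight of its lightest input.
    Then $0.9W\leq X<W$ and the outputs have weight at most $2X-20\delta$.
    This deals with merges.  In a test or sentinel, give every internal
    edge weight $2X-\delta$.  At $h$ and $\lambda_b$, the input is then
    the heaviest edge.  At $u_b$, $\mu_b$ and $\nu$, the outgoing signal
    is the lightest.

    In a switch, use the following weights.
    \begin{equation*}
    \renewcommand{\arraystretch}{1.2}
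    \begin{array}{c|c|c|c|c}
        ga_b & a_bc_b \text{ and } a_be_{\bar b} & c_be_b & e_bz & zz'\\
        \hline
        X-\delta & X-2\delta & X-3\delta & X-4\delta & 2X-10\delta
    \end{array}
    \end{equation*}
    The relays $g$ and $z'$ require $2X>2(X-\delta)$ and
    $2X-10\delta>(2X-20\delta)+\delta$.  The heaviest edge at $a_b$
    is~$ga_b$.  The heaviest at $c_b$ is $a_bc_b$, since $X-2\delta>W/2$.
    The lightest at $e_b$ is $e_bz$.  Finally, the condition at $z$ is
    $2X-10\delta<2(X-4\delta)$.
\end{proof}

We call $W$ and $\delta$ the \emph{parameters} of the loop.  The point of
Lemma~\ref{lemma:weights} is that the weight of the control depends only
on $N$ and~$\delta$, however large $W$ may be.

For the rest of this section, fix a stable assignment of a network that
contains the elements under discussion.  Since $s'=s$ in a brake,
\begin{equation}
\label{eq:brake}
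    s=k \quad\text{whenever}\quad \inp=s \ \text{ or }\ \inp=\bar k\,.
\end{equation}
In a test for which exactly one of $c_0$ and $c_1$ is~1, we have
$u_0\wedge u_1=0$, so
\begin{equation}
\label{eq:test}
    u_b=\inp\wedge c_b\,.
\end{equation}
The hypothesis of~\eqref{eq:test} matters.  If $c_0=c_1=1$, then $h$,
$u_0$ and $u_1$ can support one another regardless of the input.  The
purpose of a switch is to exclude this, even when its value is not the one
that its loop asks for.


\subsection{Switches and cells}

\begin{lemma}
\label{lemma:switch}
    In any switch, there is exactly one $b$ such that $c_b=1$.  The output
    and the tap have value~$b$.  If $b\neq\inp$, then the reader of $c_b$
    is active.
\end{lemma}
\begin{proof}
    Suppose that $\inp=1$; the other case is symmetric.  Then $a_0=0$, so
    $e_1=c_1$ and $c_0=e_0\wedge u_0$.

    If $c_0=0$, then $e_0=0$.  Hence $a_1=1$, so $c_1=e_1=1$ and $z=1$.

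    If $c_0=1$, then $e_0=u_0=1$.  The rule at $e_0$ gives $a_1=0$ and the
    rule at $a_1$ then gives $c_1=0$.  Hence, $e_1=0$ and $z=0$.
\end{proof}

We call $b$ the \emph{value} of the switch.  To \emph{test a switch}, we
use its terminals as the vertices $c_0$ and $c_1$ of a test in another
loop, so that the vertices $u_0$ and $u_1$ of the test are its readers.
No switch will be tested twice.  To \emph{test a bit} computed by a
circuit, we take $c_1$ and $c_0$ to be output vertices for that bit and
its negation.  In both cases, \eqref{eq:test} applies.

A \emph{cell} is a loop consisting of a brake and one switch.  Its value
and readers are those of the switch.

\begin{lemma}
\label{lemma:cell}
    If a cell has no active reader, then its value equals its control.
\end{lemma}
\begin{proof}
    By Lemma~\ref{lemma:switch}, the switch has value $s$ and returns this
    value to the brake.  Apply~\eqref{eq:brake}.
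\end{proof}


\subsection{Copiers}

A cell can be tested only once.  To make copies of its value, we use a
second loop, a \emph{copier}.  The output of its brake enters a test of
the cell.  Output $b$ of the test passes through a sequence of switches,
called \emph{branch~$b$}, and then enters input $b$ of a sentinel.  The two
outputs of the sentinel are merged and returned to the brake.  Branch~1
always contains at least one switch and its last switch is called the
\emph{display}.

The switches on branch~1 are meant to be copies of the cell, and those on
branch~0 copies of its negation.  The \emph{readers of the copier} are the
readers of these switches.

\begin{lemma}
\label{lemma:copier}
    A copier has the following properties.
    \begin{itemize}
    \itemspacing
    \item[(a)] If it has no active reader and its control is~0, then its
        alarm is~0.
    \item[(b)] Suppose that its alarm is~0 and none of its terminals $c_0$
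        has an active reader.  If any switch on branch~$b$ has value~1,
        then the display has value~$b$.
    \item[(c)] Suppose that its alarm is~0, it has no active reader and
        its control is $[\sigma=\tau]$, where $\sigma$ and $\tau$ are the
        value and control of the cell.  Then every switch on branch~$b$
        has value $[\tau=b]$.
    \end{itemize}
\end{lemma}
\begin{proof}
    If no reader is active then, by \eqref{eq:test} and
    Lemma~\ref{lemma:switch}, the value $s\wedge[\sigma=b]$ is carried
    along the whole of branch~$b$.

    For (a), suppose that $\nu=1$.  Then $\lambda_0=\lambda_1=1$, so
    exactly one of $\mu_0$ and $\mu_1$ is~1.  The brake has input~1 and
    control~0, so $s=0$ by~\eqref{eq:brake}.  Both inputs of the sentinel
    are therefore~0.  For the index $b$ with $\mu_b=0$, the rule at
    $\lambda_b$ now gives $\lambda_b=0$, a contradiction.

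    In the other two parts, $\nu=0$, so each $\lambda_b$ equals the
    corresponding input of the sentinel and these inputs are not both~1.
    Under the hypothesis of~(b), Lemma~\ref{lemma:switch} shows that a
    switch with input~1 has value~1.  So a one anywhere on a branch
    continues to the end of that branch.  For $b=1$, this is the claim.
    For $b=0$, it gives $\lambda_0=1$, so $\lambda_1=0$ and the display
    has value~0.

    For (c), we have $\mu_b=\lambda_b=s\wedge[\sigma=b]$.  The brake thus
    has input~$s$, so $s=[\sigma=\tau]$ by~\eqref{eq:brake}.  If
    $\sigma\neq\tau$, then $s=0$ and the cell has no active reader, which
    contradicts Lemma~\ref{lemma:cell}.  Hence, $\sigma=\tau$ and $s=1$.
\end{proof}

Part (b) says that copies which are being relied upon cannot contradict
one another.  Part~(c) says that, once they are released, a light control
can set them all.  These are the two properties that we require of
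equality.


\section{Constructing registers}
\label{sec:Registers}

Fix an instance $(S,V)$ of \LocalOpt{} and use the notation of
Section~\ref{sec:PLS}.

\subsection{Binary constraints at degree three}
\label{sec:Three}

For each $i$, we take the following loops.
\begin{itemize}
\item For each $y\in Y\!$, a cell and a copier for that cell.  Branch~0 has
    a switch for each occurrence of $\neg y$ in~$\phi_i$.  Branch~1 has a
    switch for each occurrence of the literal~$y$, followed by the display.
\item For each occurrence of a literal in $\phi_i$, including the literals
    $\neg f_j$, a further cell, the \emph{selector} of that occurrence.
\item A \emph{checker}, which carries out the program below.
\end{itemize}

Let $A$ be the disjunction of all the alarms, for all~$i$.  The program
first tests $A$ and rejects if it is~1.  It then goes through the clauses
of~$\phi_i$.  Within a clause, it tests the selectors in turn until it
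finds one with value~1, and rejects if there is none.  It then tests the
switch for the selected occurrence, or the bit $\neg f_j$ if that is the
literal concerned.  It rejects if the result is~0 and otherwise goes to
the next clause.  After the last clause, it accepts.

The checker has one test element for each test in this program, with trunk
edges following the flow of control from the brake.  Merges are used where
paths meet.  All rejecting edges are merged and returned to the brake.
The accepting edge leaves the loop, and $f_i$ is the vertex from which it
leaves.

For each $y\in Y\!$, the vertex $o^i_y$ is the reader of the terminal $c_1$
of the corresponding display.  Its rule is $o^i_y=c_1\wedge f_i$, where
$f_i$ is supplied by a circuit, and it has one outgoing signal.  The
terminal $c_0$ of the display has no reader.

It remains to specify the controls, which are computed by circuits.
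\begin{itemize}
\itemspacing
\item The control of a cell for $y$ is the bit $t_y$ of the target.  The
    control of a selector is the truth value of its literal under $t$
    and~$f$.
\item The control of a copier for $y$ is $\neg A\wedge[\sigma=t_y]$, where
    $\sigma$ is the tap of its cell.
\item The control of a checker is~1 if, and only if, its program accepts.
    This is computed from $A$, the earlier $f_j$ and the taps of the
    switches that it tests.
\end{itemize}

\begin{lemma}
\label{lemma:scales}
    Weights that make this graph a network can be found in polynomial
    time.
\end{lemma}
\begin{proof}
    We use one circuit to compute and distribute~$A$, one to distribute
    each~$f_i$ and one for each of the three kinds of control.  Let $N$
    exceed the total number of edges, which is polynomial, and put
    $K=100N\cdot 9^N\!$.  Choose
    \begin{equation*}
        \Wcell\,,\ \ \Wcopy\,,\ \ W_1\,,\ \dots,\ W_m\,,\ \ \omega\,,\ \
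        \dcell\,,\ \ \dcopy\,,\ \ 1
    \end{equation*}
    so that each number is $K$ times the next.  Apply
    Lemma~\ref{lemma:weights} with parameters $(\Wcell,\dcell)$ to the
    cells, $(\Wcopy,\dcopy)$ to the copiers and $(W_i,1)$ to the $i$th
    checker.  At $o^i_y$, give the outgoing signal weight $\omega$ and the
    other two edges weight~$2\omega$.

    The edges to the readers of a cell have weight at most
    $2\Wcopy\leq\Wcell/2$, and those to the readers of a copier have
    weight at most $2W_1\leq\Wcopy/2$.  So the hypotheses of
    Lemma~\ref{lemma:weights} hold.

    Copies of $A$ and $f_i$ that are passed to the control circuits are
    given weight~$\omega$.  Copies of $t_y$ that are passed to the circuit
    for the copiers are given weight~$\dcell$.  The circuits then have the
    following bounds on their weights, where $W_{m+1}=\omega$.
    \begin{center}
    \begin{tabular}{|l|c|c|}
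        \hline
        Circuit & Inputs at least & Outputs at most \\
        \hline
        $A$ & $\Wcopy$ & $2W_1$ \\
        $f_i$ & $W_i$ & $2W_{i+1}$ \\
        controls of cells & $\omega$ & $30N\dcell$ \\
        controls of copiers & $\dcell$ & $30N\dcopy$ \\
        controls of checkers & $\dcopy$ & $30N$ \\
        \hline
    \end{tabular}
    \end{center}
    In every row, the ratio is at least $3^N\!$, so
    Lemma~\ref{lemma:circuit} applies.  All weights have $O(mN)$ bits.
\end{proof}

\begin{proposition}
\label{prop:three}
    Every stable assignment of this network satisfies (R1) and (R2).
\end{proposition}
\begin{proof}
    We begin with the $i$th checker.  By Lemma~\ref{lemma:switch}, all the
    switches have well-defined values, which their taps report correctly.
    These values, together with $A$ and the earlier~$f_j$, determine a path
    through the program.  By \eqref{eq:test} and induction along the trunk,
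    the trunk edges on this path have value~$s$ and all others have
    value~0.  If the path accepts, the brake has input~0 and control~1, so
    $s=1$ by~\eqref{eq:brake}.  If it rejects, the brake has input~$s$ and
    control~0, so $s=0$.  Therefore:
    \begin{itemize}
    \itemspacing
    \item[$(*)$] $f_i=1$ if, and only if, the $i$th program accepts.  If
        $f_i=0$, then no copier or selector with index~$i$ has an active
        reader.
    \end{itemize}

    Next, we show that $A=0$.  Otherwise, every program rejects, so no
    copier has an active reader, by~$(*)$.  Every copier also has
    control~0.  By Lemma~\ref{lemma:copier}(a), all the alarms are~0, a
    contradiction.

    For (R1), suppose that $f_i=1$.  Then $o^i_y$ is the value of the
    display for~$y$.  The accepting path never obtains the result~0 from a
    switch in a copier, so no terminal $c_0$ in a copier with index~$i$ has
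    an active reader.  In each clause, the path finds either a true literal
    $\neg f_j$ or an occurrence whose switch has value~1.  In the latter
    case, the literal is true under~$o^i$, by Lemma~\ref{lemma:copier}(b).
    So $o^i$ satisfies~$\phi_i$.

    For (R2), suppose that $f_i=0$.  By $(*)$, Lemma~\ref{lemma:cell} and
    Lemma~\ref{lemma:copier}(c), every selector and every switch for an
    occurrence in $\phi_i$ holds the truth value of its literal under $t$
    and~$f$.  If $t$ satisfied $\phi_i$, the program would accept, contrary
    to~$(*)$.
\end{proof}

For the classification of languages, we also need to control the signs.

\begin{proposition}
\label{prop:negative}
    It is \PLS{}-complete to find a local maximum of
    $\sum_v\ell_v v-\sum_{uv\in E}w_{uv}\,uv$, where the variables are
    Boolean, the graph with edge set $E$ has maximum degree at most three
    and every $w_{uv}$ is positive.
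\end{proposition}
\begin{proof}
    By Lemmas \ref{lemma:registers}, \ref{lemma:network}
    and~\ref{lemma:scales} and Proposition~\ref{prop:three}, it suffices to
    make all the edges of our network negative.

    Let $G$ be the subgraph formed by the edges that are not signals.  Its
    cycle space is generated by cycles of three kinds:
    \begin{equation*}
        a_0c_0e_0a_1c_1e_1\,,\qquad
        hu_1c_1a_1e_0c_0u_0\,,\qquad
        \nu\lambda_0\mu_0\mu_1\lambda_1\,.
    \end{equation*}
    These lie in a switch, a switch together with its test, and a sentinel.
    They have four, six and four positive edges, respectively.  So every
    cycle of $G$ has an even number of positive edges, and there is a set
    $U$ of vertices such that the positive edges of $G$ are exactly those
    with one end in~$U$.  Replace each variable in $U$ by its negation.
    This reverses the signs of its edges and replaces its rule by the dual
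    rule, which has the same condition.  All edges of $G$ are now negative.

    Multiply all the weights by three.  Replace each remaining positive
    signal from $u$ to~$v$, of weight~$w$, by a path of two negative edges
    through a new relay with rule~$\neg u$.  Give these edges weights $w+1$
    and~$w$, starting from~$u$.  The vertex $v$ sees the same value with the
    same weight as before.  The condition at $u$ still holds, because it
    had slack at least three and $u$ has at most two outgoing signals.
    Stable assignments of the new network therefore give stable assignments
    of the old one.
\end{proof}


\subsection{Ternary constraints at degree two}

This case is simpler, because a single constraint can now express a gate.

\begin{proposition}
\label{prop:two}
    An instance of \MCA{3,2,2} that has registers for $(S,V)$ can be
    constructed in polynomial time.
\end{proposition}
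\begin{proof}
    For each $i$, write $\phi_i$ as a monotone circuit $M_i$ whose inputs
    are the literals $y$ and $\neg y$, for $y\in Y\!$, and $\neg f_j$, for
    $j<i$.  Its gates are binary $\wedge$ and $\vee$ gates with one output,
    and copy gates with one or two outputs.  Wires may be left unused.  The
    wires leaving $y$ and $\neg y$ are \emph{rails}, and the wires leaving
    gates are \emph{inner}.  We arrange that each rail enters a one-output
    copy gate.  For the literal~$y$, the output of this gate is the
    \emph{display} for~$y$, and it enters another one-output copy gate.

    Each rail or inner wire $e$ has two variables, its \emph{start}~$a_e$
    and its \emph{end}~$b_e$.  There is also a variable~$f_i$.  We call
    these the \emph{main} variables and impose the following
    \emph{requirements}:
    \begin{itemize}
    \itemspacing
    \item $b_e\leq a_e$ for each wire;
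    \item the start of an inner wire is at most the value that its gate
        computes from the ends of its input wires;
    \item $a_{\neg y}\leq 1-a_y$ for each pair of rails;
    \item $f_i$ is at most the end of the output wire of~$M_i$.
    \end{itemize}
    Order the main variables of $M_i$ so that each requirement bounds a
    variable by a function of earlier ones.

    Let $N$ exceed the total number of variables and edges in the
    construction, put $K=100N\cdot 9^N$ and choose
    $H_1,F_1,\dots,H_m,F_m,\omega,\rho,\tau,1$ so that each number is $K$
    times the next.  If the $j$th main variable of $M_i$ exceeds its bound,
    we subtract $3^{N-j}H_i$ from the objective.  We add the term $F_if_i$
    and, for each wire, the term
    \begin{equation*}
        \delta_e\,(2k_e-1)(a_e+b_e)\,,
    \end{equation*}
    where $k_e$ is a \emph{control} variable, $\delta_e=\rho$ for rails and
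    $\delta_e=1$ for inner wires.

    Everything else is built from network vertices, with the terms given by
    Lemma~\ref{lemma:network}.  An edge of weight $w$ from a main variable
    $u$ to such a vertex $v$ contributes just $w\,uv$.  A signal of weight
    $F_i$ leaves each $f_i$, and one of weight $\tau$ leaves the end of
    each rail.  The vertex $o^i_y$ is the conjunction of a copy of $f_i$ and
    the end of the display for~$y$.  These two edges have weight $2\omega$
    and its outgoing signal has weight~$\omega$.

    The control of a rail is the truth value of its literal under~$t$.  Say
    that $M_i$ is \emph{loaded} if the end of each of its rails equals the
    control of that rail.  If $M_i$ is loaded, the control of an inner wire
    is the value of that wire on input $(t,f)$.  Otherwise, it is~0.

    A control variable is a relay fed by a signal of weight $10\delta_e$.
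    Similarly, the end of the input wire $\neg f_j$ of $M_i$ is a relay fed
    by a signal of weight $4\cdot 3^NH_i$.  Each relay is given half this
    weight as its threshold, which exceeds the effect of changing it in the
    other term in which it occurs.  It therefore follows its signal in
    every local optimum.  Lemma~\ref{lemma:circuit} supplies the weights
    for the circuit that distributes each~$f_i$, for the circuit that
    computes $t$ and the rail controls, and for the circuit that computes
    the inner controls.  Their inputs have weight at least $F_i$, $\omega$
    and~$\tau$, respectively, copies of $f$ being passed on with weight
    $\omega$ and copies of $t$ with weight~$\tau$.

    We now group the terms into constraints.  There is one constraint for
    each triple $(a_e,b_e,k_e)$, each gate, each pair of rails and the
    requirement on each~$f_i$.  An edge leaving the end of a rail or display
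    is included in the constraint for the one-output copy gate that follows
    it.  Every other edge is a binary constraint, except that, at each
    circuit vertex of degree three and at each $o^i_y$, we combine two edges
    leading to circuit vertices of degree at most two.  All arities are at
    most three and every variable occurs at most twice.

    Fix a local optimum.  Every requirement holds.  Indeed, if the $j$th
    main variable of $M_i$ exceeds its bound, changing it to~0 gains
    $3^{N-j}H_i$.  It loses less than half of this from later requirements
    and less than $H_i/2$ from other terms.

    Suppose that $f_i=1$.  Then $o^i_y$ is the end of the display for~$y$,
    and $b_{\neg y}\leq 1-a_y\leq 1-o^i_y$.  By induction along $M_i$, the
    output of $M_i$ on input $(o^i,f)$ is at least~$f_i$.  This proves~(R1).

    Suppose that $f_i=0$, so every $o^i_y$ is~0.  We claim that $M_i$ is
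    loaded.  If not, all its inner controls are~0.  Then all variables of
    inner wires are~0, since otherwise it would pay to lower the last one
    that is~1.  As $\rho>\tau$, the end of a rail with control~0 must now
    be~0, and hence so must its start.  It follows that the start of the
    opposite rail is~1, and hence so is its end.  So $M_i$ is loaded after
    all.  Now every variable of an inner wire with control~1 is~1, since
    otherwise it would pay to raise the first exception.  If $t$
    satisfied~$\phi_i$, it would therefore pay to raise~$f_i$.  This
    proves~(R2).
\end{proof}


\section{Complexity}
\label{sec:Complexity}

We can now classify all bounds on arity, degree and domain size.

\begin{theorem}
\label{thm:main}
    Let $p$, $q$ and $r$ be positive integers.
    \begin{itemize}
    \itemspacing
    \item If $\min\{p,q,r\}=1$ or $p=q=2$, then \MCA{p,q,r} can be solved
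        in polynomial time.
    \item Otherwise, \MCA{p,q,r} is \PLS{}-complete.
    \end{itemize}
\end{theorem}
\begin{proof}
    The first case is Proposition~\ref{prop:easy}.  In the second, the
    problem contains \MCA{2,3,2} or \MCA{3,2,2}.  The former is
    \PLS{}-complete by Proposition~\ref{prop:negative}, and the latter by
    Proposition~\ref{prop:two} and Lemma~\ref{lemma:registers}.
\end{proof}

We turn to restrictions on the form of the constraints.  Let $\Gamma$ be a
finite set of integer-valued functions of Boolean variables.  An instance
of $\LCSP_d(\Gamma)$ consists of constraints from~$\Gamma\!$, with positive
weights, together with an arbitrary linear term.  Each variable may occur
at most $d$ times in the constraints from~$\Gamma\!$, and we seek a local
optimum.  A function $F$ is \emph{supermodular} if
$F(x\wedge y)+F(x\vee y)\geq F(x)+F(y)$ for all tuples $x$ and~$y$.

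\begin{theorem}
\label{thm:languages}
    Let $\Gamma$ be as above and let $d\geq 3$.
    \begin{itemize}
    \itemspacing
    \item If every $F\in\Gamma$ is supermodular, then $\LCSP_d(\Gamma)$ can
        be solved in polynomial time.
    \item Otherwise, $\LCSP_d(\Gamma)$ is \PLS{}-complete.
    \end{itemize}
\end{theorem}
\begin{proof}
    In the first case, the objective is supermodular.  A global maximum of
    a supermodular function can be found in polynomial time~\cite{Sch}.

    It is well known that the supermodular inequality need only be checked
    for tuples that differ in two places.  So, in the second case, we can
    pin all but two arguments of some $F\in\Gamma$ to obtain a function
    $-\alpha uv+L(u,v)$, where $\alpha>0$ and $L$ is affine.  Take an
    objective $Q$ as in Proposition~\ref{prop:negative}.  For each
    edge~$uv$, apply $F$ with weight $w_{uv}$ to $u$, $v$ and fresh
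    variables in the pinned places.  Give each fresh variable a linear
    coefficient of the appropriate sign and of modulus greater than
    $w_{uv}(\max F-\min F)$, so that it takes its pinned value in every
    local optimum.  Choose the other linear coefficients so that, with these
    values, the objective is $\alpha Q$ plus a constant.  Each variable
    occurs at most three times, and every local optimum restricts to a
    local maximum of~$Q$.
\end{proof}

Taking $\Gamma$ to consist of the clause $\neg u\vee\neg v$ and writing
the linear term with unit clauses gives the following.  The bound obtained
in~\cite{ET} was ten occurrences.

\begin{corollary}
    Finding a local optimum for weighted Max-2SAT is \PLS{}-complete when
    each variable occurs in at most three binary clauses and one unit
    clause.
\end{corollary}

Neither hypothesis of Theorem~\ref{thm:languages} can simply be dropped.
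For $d=2$, every language of binary functions is tractable, by
Proposition~\ref{prop:easy}.  Without the linear term, disequality is
tractable at degree three, by Poljak's theorem, although it is not
supermodular.

We have not classified individual languages at degree two, where
Proposition~\ref{prop:two} shows that ternary constraints can be hard, nor
languages without free linear terms.  We also make no claim that our
reductions are tight in the sense of~\cite{SY}: they concern the
difficulty of finding any local optimum, by any method.


\end{document}
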